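\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[margin=3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\g}{\mathbf g}
\newcommand{\W}{\mathbf W}
\newcommand{\V}{\mathbf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\title{The limits of cluster inference: how much brain activity can be certified?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several methods give simultaneous lower confidence bounds for the true discovery proportion (TDP), the fraction of active voxels in a brain region. We determine how large such a bound can be. For a localized signal of general shape in a stationary Gaussian random field, we find the exact asymptotic number of active voxels that can be certified without assumptions on the active voxels. One closed testing procedure attains this number for all signal shapes, on anatomical and data-driven regions alike. It is valid in finite samples and computable in almost linear time. A sign-flipping version attains the same number without knowing the covariance. The optimal TDP leaves zero exactly at the detection boundary, and is at most $1-1/s$ for a flat signal of $s$ times the smallest detectable volume. In the same regime the cluster extent and Simes bounds tend to zero. Finally, if subjects are assumed independent, the trade-off between detection and localization disappears: above the detection boundary, the number of active voxels can be certified with negligible loss in all regions at once.
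\end{abstract}

\section{Introduction}

A neuroimaging study yields a $z$-score for each of a very large number of voxels, and its findings are usually reported as clusters. Classic cluster inference (Friston et al., 1994) certifies only that a significant cluster is not entirely inactive, so the largest clusters support the vaguest claims. This is the spatial specificity paradox (Woo et al., 2014). A remedy is to report a lower confidence bound for the true discovery proportion (TDP) of each region, valid for all regions simultaneously (Genovese and Wasserman, 2006; Goeman and Solari, 2011). Such bounds have been built from the Simes test (Rosenblatt et al., 2018), from permutations (Blanchard et al., 2020; Andreella et al., 2020; Vesely et al., 2021), and, by Goeman et al.\ (2022), from the cluster extent test itself.

Goeman et al.\ (2022) found that significant clusters often have a low TDP bound, and that raising it costs detection power. They left open which of the competing methods should be preferred. Admissibility theory says that a good method must be a closed testing procedure (Goeman et al., 2021), but not which one. Three questions remain.
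\begin{enumerate}
\item \emph{How much activity can be certified?} A low bound may be the fault of the method, or it may be all that the data allow.
\item \emph{Is there a best method?} Different signal shapes and regions might call for different methods.
\item \emph{Is the trade-off between detection and TDP unavoidable?}
\end{enumerate}

This paper answers these questions asymptotically, with exact constants, for signals of fixed height in Gaussian random field noise. The largest certifiable number of active voxels is given by a variational formula, (\ref{envelope}) below. A single procedure attains it (Theorem \ref{attain}), and no procedure exceeds it (Theorem \ref{converse}). The formula shows that the trade-off is real for every method that, like the cluster extent method, assumes nothing about the active voxels (Theorem \ref{shape}). It vanishes for a method that also exploits the independence of subjects (Theorem \ref{split}).

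The closest earlier results are of two kinds. Sharp limits are known for \emph{detecting} a localized signal, in white noise (Arias-Castro et al., 2005) and in stationary Gaussian time series (Enikeeva et al., 2020). The threshold at which our formula leaves zero has the form found there. For \emph{quantifying} a signal, Perone Pacifico et al.\ (2004) gave confidence bounds in random fields, and Meinshausen and Rice (2006) studied the overall proportion of false hypotheses. Durand et al.\ (2020) combined local goodness-of-fit bounds over a family of regions, for independent $p$-values. We know of no earlier matching upper and lower bounds for simultaneous TDP inference on localized signals.

Our local test is a spatial version of the multinomial test of Hoeffding (1965). The optimal statistic for white noise turns out to be the censored likelihood ratio of Huber (1965). Error exponents for contaminated independent samples, a relative of our formula, are studied by Managoli et al.\ (2025). We handle dependence with an inequality of Chen et al.\ (2015), and Theorem \ref{split} uses data splitting (Cox, 1975).

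\section{Motivating example}

Suppose that the $z$-scores have mean $\mu=2$ on a ball somewhere in a mask of $m$ voxels, and mean 0 elsewhere. If the noise correlations sum to $\tau$, the ball is detectable once its volume exceeds $2\tau\log m/\mu^2$. Let its volume be $s$ times this value. The true TDP of the ball is 1. Table \ref{tab} shows what can be certified as $m\to\infty$.

\begin{table}[ht]
\centering
\caption{Limiting TDP bounds for a ball of height 2, from Theorems \ref{attain}--\ref{split}. The first two rows concern methods that assume nothing about the active voxels. For noise with nonnegative correlations their optimum lies between these rows.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$s$ & 1.27 & 2.48 & 10.1 & 103\\
\midrule
Optimal bound, white noise & 0.08 & 0.33 & 0.68 & 0.91\\
Upper limit, any covariance & 0.21 & 0.60 & 0.90 & 0.99\\
Cluster extent bound (any thresholds), Simes bound & 0 & 0 & 0 & 0\\
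Splitting independent subjects & 1 & 1 & 1 & 1\\
\bottomrule
\end{tabular}
\end{table}

At two and a half times the detectable volume, the ball is found with probability tending to one. Yet in white noise only a third of it can be certified without further assumptions.

\section{Cluster inference in a random field}

Random variables are in boldface. We write $|\cdot|$ for cardinality and $\vol$ for Lebesgue measure. All proofs are in the Appendix.

\subsection{Voxels and noise}

The mask $M\subset\mathbb Z^d$ is a cube of $m$ voxels. The noise $\bx$ is a centred stationary Gaussian field on $\mathbb Z^d$ with unit variance and correlation function $\rho$. We assume that $\rho$ decays faster than every polynomial, and that
\[
\sum_v\rho(v)e^{iv\cdot\omega}\ge\sigma>0\quad\text{for all }\omega.
\]
White noise qualifies, and so do Gaussian-shaped and exponential correlations. We write $\Sigma_W$ for the covariance matrix of $\bx_W$, so that $\Sigma_W\succeq\sigma I$, and we put $\tau=\sum_v\rho(v)$.

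\subsection{Valid procedures}

A procedure maps the $z$-scores $\z=(\z_v)_{v\in M}$, and possibly auxiliary randomness, to bounds $(\ba(V))_{V\subseteq M}$. The TDP bound of $V$ is $\ba(V)/|V|$. Fix $\alpha\in(0,1)$. The procedure is \emph{valid} if
\begin{equation}\label{valid}
\rP\big(\ba(V)\le|V\cap A|\text{ for all }V\subseteq M\big)\ge1-\alpha
\end{equation}
for every active set $A\subseteq M$ and every law under which $\z_{M\setminus A}$ is distributed as $\bx_{M\setminus A}$. Nothing is assumed about $\z_A$. This is the random field setting of Goeman et al.\ (2022). It covers every closed testing procedure whose local test for $W$ has level $\alpha$ and depends only on $\z_W$.

If images $\mathbf x_1,\ldots,\mathbf x_n$ of $n$ subjects are available, we put $\z=n^{-1/2}\sum_i\mathbf x_i$. A procedure based on these images is \emph{valid under sign symmetry} if (\ref{valid}) holds whenever the joint law of $(\mathbf x_{i,M\setminus A})_{i\le n}$ is invariant under changing the signs of any of the subjects.

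\subsection{Signals and regions}

We measure power under the law $\rP_x$ given by
\[
\z=\theta+\bx,\qquad\theta_v=h\big((v-x)/\ell\big).
\]
With subject-level data, $\mathbf x_1,\ldots,\mathbf x_n$ are independent copies of $\theta/\sqrt n+\bx$. The \emph{profile} $h\colon\mathbb R^d\to\mathbb R$ is bounded, compactly supported and continuous almost everywhere. The scale $\ell=\ell_m$ satisfies
\[
\ell^d=o(m),\qquad(\log m)/\ell^d\to\beta\in[0,\infty).
\]
The case $\beta>0$ is the critical one, in which the signal volume has the order of the smallest detectable volume.

A region is specified by a bounded Jordan measurable set $D\subset\mathbb R^d$ and a selection rule. The rule consists of a finite set $N\subset\mathbb Z^d$ and a Borel set $E\subseteq\mathbb R^N$ whose boundary $\partial E$ is Lebesgue null. The region is
\[
\V=\{v\in\mathbb Z^d\cap(x+\ell D)\colon\z_{v+N}\in E\}.
\]
With $N=\{0\}$ and $E=\mathbb R$ we call it \emph{anatomical}. With $E=(z,\infty)$ it consists of supra-threshold voxels. Larger $N$ allow thresholding after smoothing, or discarding clusters below a fixed size.

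Fix $c_0$ such that $D$ and the support of $h$ lie in $[1-c_0,c_0-1]^d$. The location $x$ ranges over the cube $M_0$ of voxels for which the lattice points of $x+\ell[-c_0,c_0]^d$ are in $M$. The abbreviation w.h.p.\ means with probability tending to one as $m\to\infty$, uniformly in $x\in M_0$.

\section{Closed testing with block statistics}

\subsection{Local test}

Tile $\mathbb Z^d$ with cubes of side $l=\lfloor(\log m)^{1/(2d)}\rfloor$, and call those inside $M$ \emph{cells}. Given a cell and an integer $0\le j\le\log_2m$, the union of the cells at most $2^j$ cells away from it in each coordinate is a \emph{window}. There are at most $m'=m(1+\log_2m)$ windows.

A \emph{setting} is a pair $(b,q)$ of positive integers. Put $r_b=\lceil\sqrt b\,\rceil$. In each cell place a regular array of $\lfloor l/(b+r_b)\rfloor^d$ disjoint cubes of side $b+r_b$. The cube of side $b$ in the lowest corner of each is a \emph{block}, so distinct blocks are more than $r_b$ apart. Cut the real line into \emph{bins} at the multiples of $2^{-q}$ in $[-q,q]$.

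Let $W\subseteq M$ be a candidate set of inactive voxels. The \emph{word} of a block lists, for each of its voxels $v$, the bin of $\z_v$ if $v\in W$ and a blank otherwise. For a word $w$, let $\pi(w)$ be the probability that $\bx$ falls in the listed bins at the non-blank positions. Let $\mathbf n_C(w)$ count the blocks of cell $C$ that show $w$, and let $\bar{\mathbf n}_C(w)$ count those that have the same blanks as $w$. Define
\[
\g_C(W)=\sum_w\mathbf n_C(w)\log\frac{\mathbf n_C(w)}{\bar{\mathbf n}_C(w)\,\pi(w)}\ge0,\qquad\g_U(W)=\sum_{C\subseteq U}\g_C(W),
\]
for a window $U$. This is a likelihood ratio statistic for the fit of the noise law inside $W$. Put
\[
p_b=1+\sigma^{-1}\sum_{\|v\|_\infty>r_b}|\rho(v)|,\qquad
\eta_{b,q}=(q2^{q+1}+3)^{b^d}\,l^{-d}\log(1+l^d).
\]
Note that $p_b\to1$ as $b\to\infty$, and that $\eta_{b,q}\to0$ as $m\to\infty$ for a fixed setting.

\begin{lemma}\label{tail}
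If $\z_W$ is distributed as $\bx_W$, then $\rP\big(\g_U(W)>p_b(t+\eta_{b,q}|U|)\big)\le e^{-t}$ for all $t$.
\end{lemma}

Let $j_m=\max(1,\lfloor\log\log\log m\rfloor)$. The local test $\boldsymbol\phi_W$ equals 1 if, for some window $U$ and some setting with $b,q\le j_m$,
\[
\g_U(W)>t_U:=p_b\big\{\log(m'j_m^2/\alpha)+\eta_{b,q}|U|\big\}.
\]

\subsection{True discovery proportions and a shortcut}

As in Goeman and Solari (2011), a family of local tests gives the bounds
\begin{equation}\label{closed}
\ba(V)=\min\{|V\setminus W|\colon W\subseteq M,\ \boldsymbol\phi_W=0\}.
\end{equation}
A Lagrange multiplier splits this minimization over the cells. Define
\[
\underline\ba(V)=0\vee\max_{b,q,U,\lambda}\frac1\lambda\Big(\sum_{C\subseteq U}\min_{W\subseteq C}\big\{\g_C(W)+\lambda|(V\cap C)\setminus W|\big\}-t_U\Big),
\]
where $b,q\le j_m$, and $\lambda$ ranges over the ratios of two positive integers not exceeding $j_m$.

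\subsection{Sign flipping}

When $\rho$ is unknown, we replace $\pi$ by a table $\tilde\pi$ of positive rational numbers, one per word, and write $\tilde\g_U(W)$ for the resulting statistic. Enumerate all triples $(b,q,\tilde\pi)$ by $\iota=1,2,\ldots$. For $s\in\{-1,1\}^n$ let $\z^s=n^{-1/2}\sum_is_i\mathbf x_i$. The $p$-value of $(W,U,\iota)$ is the fraction of $s$ for which $\tilde\g_U(W)$ is at least as large on $\z^s$ as on $\z$. Reject $W$ if, for some $U$ and $\iota$, this $p$-value is at most $\alpha2^{-\iota}/m'$. Let $\tilde\ba$ be the bound (\ref{closed}) for these local tests.

\begin{theorem}\label{validity}
For all $m\ge3$ and $n$, the procedure $\underline\ba$ is valid and $\tilde\ba$ is valid under sign symmetry. Given the probabilities $\pi(w)$, the bound $\underline\ba(V)$ can be computed in $m^{1+o(1)}$ arithmetic operations.
\end{theorem}

Neither procedure depends on $h$, $\ell$, $x$ or the selection rule.

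\section{Calculating the optimal true discovery proportion}

\subsection{Erasures}

A sceptic who wants to explain the data with few active voxels must declare some voxels active, and attribute whatever is unusual about the others to chance. There are about $m$ places where chance could have acted, so a large deviation of cost up to $\log m$ is credible. We now make this precise.

Let $B=\{1,\ldots,b\}^d$ and $\y=\mu+\bx_B$, with $\mu\in\mathbb R$. An \emph{erasure} is a random set $\W\subseteq B$ of retained voxels, with any joint law with $\y$. Its \emph{divergence} and its \emph{cost} are
\begin{align*}
\kappa(\W)&=\sum_{W\subseteq B}\rP(\W=W)\,\KL\big(\mathrm{law}(\y_W\mid\W=W)\,\big\|\,\mathrm{law}(\bx_W)\big),\\
c(\W)&=\rE\,|\{v\in B\setminus\W\colon v+N\subseteq B,\ \y_{v+N}\in E\}|,
\end{align*}
where $\KL$ is Kullback--Leibler divergence. For $\lambda\ge0$ let $f_b(\mu,\lambda)=\inf_\W\{\kappa(\W)+\lambda c(\W)\}$.

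\begin{lemma}\label{limit}
As $b\to\infty$, $b^{-d}f_b(\mu,\lambda)$ converges, uniformly on bounded sets, to a continuous function $f(\mu,\lambda)$ with $0\le f(\mu,\lambda)\le\lambda$.
\end{lemma}

The central quantity of this paper is
\begin{equation}\label{envelope}
a^*_\beta=\sup_{\lambda>0}\frac1\lambda\Big(\int_Df\big(h(y),\lambda\big)\,dy-\beta\Big).
\end{equation}
It is the Lagrangian form of the least total cost of erasures whose total divergence is at most $\beta$.

\subsection{A lower bound}

\begin{theorem}\label{attain}
For every profile, scale and region, and every $\eps>0$, w.h.p.
\[
\underline\ba(\V)\ge(a^*_\beta-\eps)\,\ell^d.
\]
If $n/\ell^d\to\infty$, the same holds for $\tilde\ba(\V)$, whatever the correlation function $\rho$.
\end{theorem}

\section{Upper bounds}

\subsection{The limit of every procedure}

\begin{theorem}\label{converse}
Let $\beta>0$. For every sequence of valid procedures $\ba$ and every $\eps>0$,
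\[
\limsup_{m\to\infty}\frac1{|M_0|}\sum_{x\in M_0}\rP_x\big(\ba(\V)>(a^*_\beta+\eps)\,\ell^d\big)\le\alpha.
\]
The same holds for procedures that use subject-level data and are valid under sign symmetry.
\end{theorem}

The competitor in Theorem \ref{converse} may know $\rho$, $h$, $\ell$ and the region, and may have unlimited computing time. It lacks only the location of the signal. The level $\alpha$ on the right is unavoidable, since a procedure may report anything with probability $\alpha$. Together, Theorems \ref{attain} and \ref{converse} identify $a^*_\beta\ell^d$ as the optimal bound, and show that not knowing the shape or the covariance costs nothing to first order.

\subsection{The trade-off between detection and TDP}

Let $\Phi$ be the standard normal distribution function. For $\mu>0$ and $t\in\mathbb R$ define
\begin{align*}
\gamma_t&=\Phi(\mu-t)-e^{\mu t-\mu^2/2}\,\Phi(-t),\\
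\kappa_t&=(1-\gamma_t)\big\{\mu t-\tfrac12\mu^2-\log(1-\gamma_t)\big\}+\mu\big\{(\mu-t)\Phi(t-\mu)-\Phi'(t-\mu)\big\}.
\end{align*}

\begin{theorem}\label{shape}
For anatomical regions the following hold.
\begin{enumerate}
\item If $\beta>0$, then $a^*_\beta>0$ if and only if $\int_Dh^2>2\tau\beta$.
\item $a^*_0=\vol(D\cap\{h\ne0\})$.
\item Let $\beta>0$, $h=\mu>0$ on $D$, and $s=\mu^2\vol(D)/(2\tau\beta)>1$. Then $a^*_\beta/\vol(D)\le1-1/s$. There is a $t$ with $\kappa_t=\mu^2/(2s)$. If $\rho\ge0$, then $a^*_\beta/\vol(D)\ge\gamma_t$, with equality for white noise.
\end{enumerate}
\end{theorem}

Table \ref{tab} uses $t=3,2,1,0$. Part 3 says that, at a given distance from the detection boundary, white noise is the least favourable among nonnegative correlations.

The value $\gamma_t$ is also reached by a bound in closed form. Put
\[
e_t(y)=\frac{\exp\{\mu\min(y,t)-\mu^2/2\}}{1-\gamma_t},\qquad\lambda_t=\log e_t(t).
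\]
Let $\rho\ge0$ and fix a set $S$. Apply Markov's inequality and (\ref{BL}) below, with $p=\tau$, to the inactive voxels of $S$. Each active voxel has $\log e_t(\z_v)\le\lambda_t$, so with probability at least $1-\alpha/m$,
\[
|S\cap A|\ge\frac1{\lambda_t}\Big(\sum_{v\in S}\log e_t(\z_v)-\tau\log\frac m\alpha\Big).
\]
This is a winsorized cluster mass, and it may be used for $m$ translates of $S$ simultaneously.

\subsection{The limits of cluster extent thresholding}

Let $\mathbf Z=\{v\in M\colon\z_v>z\}$. Suppose that the thresholds $z$ and $k_M$ are such that, under pure noise, $\mathbf Z$ has a cluster of more than $k_M$ voxels with probability at most $\alpha$. The bound $\check\ba(V)$ of Goeman et al.\ (2022) is the least number of voxels whose removal from $V\cap\mathbf Z$ leaves no such cluster. Voxelwise inference is the case $k_M=0$.

\begin{theorem}\label{old}
For every deterministic sequence of such thresholds, $\check\ba(\V)/\ell^d\to0$ in probability. The same holds for the bound (\ref{closed}) with Simes local tests.
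\end{theorem}

At a fixed signal height, therefore, neither method certifies a positive fraction of the optimum, however it is tuned.

\section{Independent subjects}

The proof of Theorem \ref{converse} lets the active voxels depend on the noise in an arbitrary way. Independence of subjects restricts this. Call a procedure \emph{valid for independent subjects} if (\ref{valid}) holds whenever $\mathbf x_1,\ldots,\mathbf x_n$ are independent and each $\mathbf x_{i,M\setminus A}$ is symmetric about zero.

Let $\ell^d=\log m$. Enumerate by $i=1,2,\ldots$ the pairs $(\nu,h')$ in which $\nu\in(0,1)$ is rational and $h'$ is a rational linear combination of indicators of bounded rational boxes. For pair $i$, do the following, unless one of the two groups of subjects is empty.
\begin{enumerate}
\item Set aside the first $\lfloor\nu n\rfloor$ subjects, and compute $z$-scores $\z'$ from the others.
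\item Find the $x'\in M$ that maximizes $\sum_{v\in M}h'((v-x')/\ell)\,\z'_v$.
\item On the subjects set aside, run the sign-flipping tests only for the windows centred at the cell nearest to $x'$, at level $\alpha2^{-i-\iota}/(1+\log_2m)$.
\end{enumerate}
Reject $W$ if any of these tests does, and let $\hat\ba$ be the bound (\ref{closed}). It depends on neither $\rho$ nor $h$.

\begin{theorem}\label{split}
The procedure $\hat\ba$ is valid for independent subjects. Let $\ell^d=\log m$, let $\{h\ne0\}$ be Jordan measurable, and let $A=\{v\colon\theta_v\ne0\}$.
\begin{enumerate}
\item If $\int h^2>2\tau$ and $n/\log m\to\infty$, then for every $\eps>0$, w.h.p.
\[
\hat\ba(V)\ge|V\cap A|-\eps\log m\quad\text{for all }V\subseteq M.
\]
\item If $\int h^2<2\tau$, then for every procedure valid for independent subjects, the probability of reporting any positive bound, averaged over $x\in M_0$, is at most $\alpha+o(1)$.
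\end{enumerate}
\end{theorem}

Since $|A|$ is of order $\log m$, there are just two phases. Below the detection boundary nothing can be claimed. Above it, all but a vanishing fraction of the activity is certified, in whichever region it lies.

\section{Discussion}

Low TDP bounds have two separate causes. The first is the choice of local test, which accounts for the gap between zero and $a^*_\beta$. The second is the convention that the local test for a set uses only the data in that set. It accounts for the gap between $a^*_\beta$ and the truth, and no choice of test statistic can remove it. To close that gap, a local test must use the other voxels to decide where to look, as $\hat\ba$ does.

The validity statements hold in finite samples, but the optimality statements are asymptotic, and we expect convergence to be slow. Cells of at most $\sqrt{\log m}$ voxels serve the proofs and are not a practical recommendation. We have not evaluated the procedures on data, and we have no fast algorithm for $\tilde\ba$ or $\hat\ba$. The power analysis assumes Gaussian noise and a fixed signal height, so it says nothing about weak signals spread over very large areas. Within this scope, $a^*_\beta$ is a benchmark for any present or future TDP method.

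\appendix
\section{Proofs of Theorems and Lemmas}

We write $\langle s,t\rangle_W=s_W^\top\Sigma_W^{-1}t_W$ and $\delta_b=p_b-1$. The field $\bx$ is mixing, so the mean ergodic theorem applies to averages over growing cubes in any sublattice. This remains true if independent auxiliary variables are attached to the sites.

We use Theorem 1(i) of Chen et al.\ (2015). Let $\y_1,\ldots,\y_j$ be centred jointly Gaussian vectors whose covariance $\Gamma$ satisfies $\Gamma\preceq p\,\Gamma^\circ$, where $\Gamma^\circ$ is its block diagonal part. Then, for nonnegative measurable $e_i$,
\begin{equation}\label{BL}
\rE\prod_ie_i(\y_i)^{1/p}\le\prod_i\big(\rE\,e_i(\y_i)\big)^{1/p}.
\end{equation}
Let $\rP$ be the law of $(\y_i)_i$, let $\mathrm R$ be another law, and let $\rP_i,\mathrm R_i$ be their marginals. The variational inequality $\KL(\mathrm R\|\rP)\ge\rE_{\mathrm R}g-\log\rE_\rP e^g$, with $g=p^{-1}\sum_i\log(d\mathrm R_i/d\rP_i)$, turns (\ref{BL}) into
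\begin{equation}\label{ent}
\KL(\mathrm R\|\rP)\ge p^{-1}\sum_i\KL(\mathrm R_i\|\rP_i).
\end{equation}
If $S$ is a union of finite sets that are more than $r_b$ apart, bounding row sums gives $\|\Sigma_S-\Sigma_S^\circ\|\le\sigma\delta_b$. Both matrices are at least $\sigma I$, so
\begin{equation}\label{dec}
(1-\delta_b)\Sigma_S^\circ\preceq\Sigma_S\preceq p_b\Sigma_S^\circ,\qquad\|\Sigma_S^{-1}-(\Sigma_S^\circ)^{-1}\|\le\delta_b/\sigma.
\end{equation}

\subsection{Proof of Lemma \ref{tail}}

There are $(q2^{q+1}+3)^{b^d}$ words, so a cell has at most $\exp(\eta_{b,q}l^d)$ possible count vectors. For a count vector $n_C$, define $e_{n_C}(w)=n_C(w)/\{\bar n_C(w)\pi(w)\}$, with $0/0=0$. The blanks of each block are fixed by $W$. Hence $e_{n_C}$, evaluated at the word of any one block, has expectation at most 1.

At the observed count vector, the product of $e_{n_C}$ over the blocks of $C$ is $\exp\g_C(W)$. Therefore
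\[
\exp\{\g_U(W)/p_b\}\le\sum_{(n_C)_{C\subseteq U}}\ \prod_{C\subseteq U}\ \prod_{\text{blocks of }C}e_{n_C}(\text{word})^{1/p_b}.
\]
By (\ref{BL}) and (\ref{dec}) each term has expectation at most 1. There are at most $\exp(\eta_{b,q}|U|)$ terms. Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{validity}}

By Lemma \ref{tail} and a union bound, $\boldsymbol\phi_{M\setminus A}=0$ with probability at least $1-\alpha$. On that event (\ref{closed}) gives $\ba(V)\le|V\cap A|$ for all $V$. If $\boldsymbol\phi_W=0$, then $\g_U(W)\le t_U$, so
\begin{equation}\label{lagr}
\lambda|V\setminus W|\ge\sum_{C\subseteq U}\big\{\g_C(W)+\lambda|(V\cap C)\setminus W|\big\}-t_U.
\end{equation}
Since $\g_C(W)$ depends on $W$ only through $W\cap C$, this shows that $\underline\ba\le\ba$.

The sign-flipping $p$-values of $M\setminus A$ depend only on the data in $M\setminus A$, and they are valid by group invariance. Their levels sum to at most $\alpha$, so $\tilde\ba$ is valid under sign symmetry.

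A cell has at most $2^{\sqrt{\log m}}=m^{o(1)}$ subsets, so all cell minima can be found by enumeration in $m^{1+o(1)}$ operations. Window sums follow from cumulative sums. \qed

\subsection{Proof of Lemma \ref{limit}}

Erasing everything shows that $0\le f_b\le\lambda b^d$. A cube of side $b'$ contains $\lfloor b'/(b+r_b)\rfloor^d$ cubes of side $b$ that are more than $r_b$ apart. An erasure $\W$ of the large cube restricts to erasures $\W_j$ of the small ones, and $c(\W)\ge\sum_jc(\W_j)$. Apply (\ref{ent}) conditionally on $\W$. By convexity of $\KL$, conditioning on $\W_j$ instead of $\W$ can only decrease the $j$th expected divergence. So $\kappa(\W)\ge p_b^{-1}\sum_j\kappa(\W_j)$, and
\begin{equation}\label{super}
\liminf_{b'\to\infty}\frac{f_{b'}(\mu,\lambda)}{b'^d}\ge\frac{f_b(\mu,\lambda)}{p_b(b+r_b)^d}.
\end{equation}
Taking the limit superior over $b$ shows that the limit exists.

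For uniformity, hold the joint law of $(\W,\bx_B)$ fixed and let $\mu$ vary. Put $u(W)=\rP(\W=W)$ and $u(W,\bx_W)=\rP(\W=W\mid\bx_W)$. Writing out the Gaussian densities gives
\begin{equation}\label{kappa}
\kappa(\W)=\rE\Big[\log\frac{u(\W,\bx_\W)}{u(\W)}+\mu\langle1,\bx\rangle_\W+\frac{\mu^2}2\langle1,1\rangle_\W\Big].
\end{equation}
The first term is integrable, since the ratio is bounded and its reciprocal has mean at most 1. It does not involve $\mu$. Both $\rE|\langle1,\bx\rangle_\W|$ and $\langle1,1\rangle_\W$ are at most $b^d/\sigma$.

Changing $\mu$ by at most $\delta$ changes $c(\W)$ by at most $b^d\omega(\delta)$. Here $\omega(\delta)$ is the supremum, over $\mu$ in the bounded range considered, of the probability that $\mu+\bx_N$ is within sup-distance $\delta$ of $\partial E$. As $\partial E$ is closed and null, $\omega(\delta)\to0$ when $\delta\to0$. Finally, $b^{-d}f_b$ is 1-Lipschitz in $\lambda$. So the functions $b^{-d}f_b$ are equicontinuous on bounded sets, and the lemma follows. \qed

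\subsection{Proof of Theorem \ref{attain}}

We first bound the sum over cells in (\ref{lagr}).

\begin{lemma}\label{cells}
Fix $\lambda,\eps>0$. There is a setting $(b,q)$ with $p_b\le1+\eps$ such that w.h.p.
\[
\sum_{C\subseteq x+\ell D}\ \min_{W\subseteq C}\big\{\g_C(W)+\lambda|(\V\cap C)\setminus W|\big\}\ge\Big(\int_Df(h(y),\lambda)\,dy-\eps\Big)\ell^d.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a law on words without blanks. Define $F_q(\nu)$ as the minimum of divergence plus $\lambda$ times cost over all joint laws of a set $W\subseteq B$ and a word with law $\nu$. Here the divergence is computed on bins, relative to $\pi$. The cost counts the $v\in B\setminus W$ with $v+N\subseteq B$ for which the product of the bins on $v+N$ is contained in $E$. The function $F_q$ is bounded. It is continuous, being the minimum of a continuous function over the compact set of conditional laws of $W$ given the word. Let $\nu_\mu$ be the law of the word of $\mu+\bx_B$.

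We claim that
\begin{equation}\label{quant}
\liminf_{q\to\infty}F_q(\nu_\mu)\ge f_b(\mu,\lambda).
\end{equation}
View the optimal conditional law for $F_q(\nu_\mu)$ as a function of $\y$ with values in $[0,1]^{2^{|B|}}$. Take a subsequence that attains the limit inferior and along which these functions converge weak-$*$ in $L^\infty$. The limit defines an erasure $\W$. Along the subsequence, the probability that the retained set is $W$ and $\y\in G$ converges, for all $W$ and all Borel $G$. The costs converge to $c(\W)$, because $\partial E$ is null. The partitions into bins are nested, so for $q\ge q_0$ the divergence on the $q$-bins is at least that on the $q_0$-bins. The latter converges to the divergence of $\W$ on the $q_0$-bins, which increases to $\kappa(\W)$ as $q_0\to\infty$. This proves (\ref{quant}).

Now take a cell $C\subseteq x+\ell D$ with $n_b=\lfloor l/(b+r_b)\rfloor^d$ blocks. Let $\boldsymbol\nu_C$ be the empirical law of their words without blanks. Any $W\subseteq C$, together with these words, defines an empirical joint law. Its divergence is $\g_C(W)/n_b$, and its cost is at most $|(\V\cap C)\setminus W|/n_b$. So the minimum for $C$ in the lemma is at least $n_bF_q(\boldsymbol\nu_C)$.

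Let $y$ be an interior point of $D$ at which $h$ is continuous, and let $C$ be the cell at $x+\ell y$. As $l=o(\ell)$, the signal on $C$ tends uniformly to $h(y)$. As $l\to\infty$, the ergodic theorem gives $\boldsymbol\nu_C\to\nu_{h(y)}$ in probability, uniformly in $x$. By bounded convergence,
\[
\ell^{-d}\sum_{C\subseteq x+\ell D}n_bF_q(\boldsymbol\nu_C)\to(b+r_b)^{-d}\int_DF_q(\nu_{h(y)})\,dy
\]
in mean. Choose $b$ large using Lemma \ref{limit}, and then $q$ large using (\ref{quant}) and Fatou's lemma.
\end{proof}

Next we show that sign flipping needs no higher threshold than Lemma \ref{tail} suggests.

\begin{lemma}\label{flip}
Let $n/\ell^d\to\infty$, and fix $(b,q)$, $\eps>0$, $c>0$ and $\beta'\ge0$. There is a table $\tilde\pi$ with the following property. Let $U$ be a deterministic window with $|U|\le c\ell^d$, and let $\log(1/\alpha_m)\le(\beta'+o(1))\ell^d$. Then w.h.p.\ every $W$ with $\g_U(W)>(p_b\beta'+\eps)\ell^d$ has sign-flipping $p$-value at most $\alpha_m$.
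\end{lemma}

\begin{proof}
Choose $\tilde\pi$ with $|\log(\tilde\pi/\pi)|\le\eps/(4c)$, so that $|\tilde\g_U-\g_U|\le\eps\ell^d/4$. Let $G_W$ be the set of images on which $\g_U(W)>(p_b\beta'+\eps/2)\ell^d$. Let $\mathbf p_W$ be the fraction of $s$ with $\z^s\in G_W$. For every $W$ as in the lemma, the $p$-value is at most $\mathbf p_W$. Put $\gamma=\eps/(10p_b)$. By Lemma \ref{tail}, for large $m$ and all $W\subseteq U$,
\[
\rP(\bx\in G_W)\le\exp\{-(\beta'+4\gamma)\ell^d\}.
\]

Fix an integer $k>c/\gamma$. Then $\rE\,\mathbf p_W^k$ is the probability that $\z^{s}\in G_W$ for each of $k$ independent uniform sign vectors $s$. Fix $\delta>0$. Except with probability $2k^2e^{-n\delta^2/2}$, their means $\bar s$ and their pairwise inner products divided by $n$ are all at most $\delta$ in absolute value. Given such signs, the $k$ images are jointly Gaussian with means $\bar s\theta$. Each has covariance $\Sigma_U$, and their joint covariance is at most $1+k\delta$ times its block diagonal part. H\"older's inequality, applied to the Gaussian likelihood ratio, gives
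\[
\rP(\bar s\theta+\bx\in G_W)\le\rP(\bx\in G_W)^{1/(1+\delta)}\exp\{\delta\,\|h\|_\infty^2|U|/(2\sigma)\}.
\]
Combine this with (\ref{BL}) for $p=1+k\delta$. For small enough fixed $\delta$ and large $m$,
\[
\rE\,\mathbf p_W^k\le e^{-k(\beta'+3\gamma)\ell^d}+2k^2e^{-n\delta^2/2}\le2e^{-k(\beta'+3\gamma)\ell^d}.
\]
So $\mathbf p_W$ exceeds $e^{-(\beta'+2\gamma)\ell^d}$ with probability at most $2e^{-k\gamma\ell^d}$. A union bound over the at most $e^{c\ell^d}$ subsets of $U$ finishes the proof, since $k\gamma>c$.
\end{proof}

To prove the theorem, take a rational $\lambda$ that nearly attains the supremum in (\ref{envelope}), and the setting of Lemma \ref{cells}. Both are used by $\underline\ba$ once $m$ is large. There is a window $U$ with $|U|=O(\ell^d)$ that contains all cells in $x+\ell D$, and it has $t_U=(p_b\beta+o(1))\ell^d$. The other cells of $U$ contribute nonnegative terms. Hence w.h.p.
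\[
\underline\ba(\V)\ge\frac1\lambda\Big(\int_Df(h(y),\lambda)\,dy-\eps-(1+\eps)\beta-o(1)\Big)\ell^d,
\]
and $\eps$ is arbitrary. For $\tilde\ba$, Lemma \ref{flip} with $\beta'=\beta$ shows that w.h.p.\ every unrejected $W$ satisfies (\ref{lagr}) with $(p_b\beta+\eps)\ell^d$ in place of $t_U$. The same conclusion follows. \qed

\subsection{Proof of Theorem \ref{converse}}

The first lemma says that a set which looks inactive cannot be claimed to contain activity.

\begin{lemma}\label{couple}
Let $(\W,\z)$ have any joint law, with $\W\subseteq M$. Let $\W'\subseteq M$ be a random set independent of $\bx$, and let $\Delta$ be the total variation distance between the laws of $(\W,\z_\W)$ and $(\W',\bx_{\W'})$. Every valid procedure satisfies
\[
\rP\big(\ba(V)>|V\setminus\W|\text{ for some }V\big)\le\alpha+\Delta.
\]
\end{lemma}

\begin{proof}
Draw $(\W',\bx_{\W'})$. Fill in the voxels outside $\W'$ from a version of the conditional law of $\z$ given $(\W,\z_\W)$. The resulting pair of a set and an image is within total variation $\Delta$ of $(\W,\z)$. Given $\W'$, the image has the noise law on $\W'$, so (\ref{valid}) applies with $A=M\setminus\W'$.
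\end{proof}

The second is the usual truncation bound for an average of likelihood ratios.

\begin{lemma}\label{avg}
If $\mathbf L_1,\ldots,\mathbf L_J$ are independent copies of $\mathbf L\ge0$ with $\rE\,\mathbf L=1$, then for $t>0$,
\[
\rE\Big|\frac1J\sum_j\mathbf L_j-1\Big|\le\sqrt{t/J}+2\,\rE\big[\mathbf L\,1\{\mathbf L>t\}\big].
\]
\end{lemma}

\begin{proof}
The variable $\mathbf L1\{\mathbf L\le t\}$ has variance at most $t$. Bound the remainder by the triangle inequality.
\end{proof}

\paragraph{Step 1: choosing erasures.}
Let $\delta>0$. Since $h$ is Riemann integrable, there are finitely many disjoint cubes $D_i\subseteq D$, covering all of $D$ except volume $\delta$, and values $\mu_i$ of $h$ with $|h-\mu_i|\le\delta$ on $D_i$. For erasures $\W_i$ of $\mu_i+\bx_B$, put
\[
\bar\kappa=b^{-d}\sum_i\vol(D_i)\,\kappa(\W_i),\qquad\bar c=b^{-d}\sum_i\vol(D_i)\,c(\W_i).
\]
When erasures are mixed, $c$ is linear and $\kappa$ is convex. So the points that dominate some achievable pair $(\bar\kappa,\bar c)$ form a convex set.

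Fix $\eta\in(0,\beta)$. We claim that this set contains $(\beta+\eta,a^*_\beta+\eta)$ for all small $\delta$ and large $b$. If not, there are $s,t\ge0$ with $s+t=1$ such that every achievable pair has
\[
s\bar\kappa+t\bar c\ge s\beta+ta^*_\beta+\eta.
\]
Erasing nothing gives $\bar c=0$ and $\bar\kappa\le\kappa_0:=1+\vol(D)\|h\|_\infty^2/\sigma$. Since $a^*_\beta\ge0$, this forces $s\ge\eta/\kappa_0$. With $\lambda=t/s\le\kappa_0/\eta$ we get
\[
b^{-d}\sum_i\vol(D_i)f_b(\mu_i,\lambda)\ge\beta+\lambda a^*_\beta+\eta.
\]
By Lemma \ref{limit}, the left side tends to $\int_Df(h(y),\lambda)\,dy$ as $\delta\to0$ and $b\to\infty$, uniformly in $\lambda\le\kappa_0/\eta$. By (\ref{envelope}) this integral is at most $\beta+\lambda a^*_\beta$. The contradiction proves the claim.

Now replace each $\W_i$ by the empty set with probability $2\eta/(\beta+\eta)$. If $\eta$ was chosen small enough in terms of $\eps$, then for all small $\delta$ and large $b$ we have erasures with
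\begin{equation}\label{choice}
\bar\kappa\le\beta-\eta,\qquad\bar c\le a^*_\beta+\eps/2.
\end{equation}

\paragraph{Step 2: one location.}
Consider the translates $B_j$ of $B$ by $x+(b+r_b)\mathbb Z^d$ that lie in some $x+\ell D_i$. Let $S$ be their union, and let $\mu_{(j)}$ be the value $\mu_i$ belonging to $B_j$. Given $\bx$, draw sets $\W_{(j)}\subseteq B_j$ independently, each from the conditional law of the corresponding $\W_i$ given the noise on the block. Put $\W_x=\bigcup_j\W_{(j)}$.

We first count $\V\setminus\W_x$. The voxels of $x+\ell D$ that lie in no block, or whose neighbourhood $v+N$ leaves their block, number an arbitrarily small multiple of $\ell^d$ for small $\delta$ and large $b$. Any other $v\in\V\cap B_j$ has $\mu_{(j)}+\bx_{v+N}$ in $E$ or within $\delta$ of $\partial E$. By the ergodic theorem and (\ref{choice}), for small $\delta$ and large $b$, w.h.p.
\begin{equation}\label{count}
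|\V\setminus\W_x|\le(a^*_\beta+\eps)\ell^d.
\end{equation}

Let $u^\circ$ be the product of the marginal laws $u_j$ of the $\W_{(j)}$. The \emph{reference law} is that of $(\W',\bx_{\W'})$, with $\W'\sim u^\circ$ independent of $\bx$. Let $\mathbf L$ be the likelihood ratio of $(\W_x,\z_{\W_x})$ under $\rP_x$ with respect to it. Writing $\W=\W_x$ and using the notation of (\ref{kappa}), under $\rP_x$ we have
\[
\log\mathbf L=\log\frac{u(\W,\bx_\W)}{u^\circ(\W)}+\langle\theta,\bx\rangle_\W+\tfrac12\langle\theta,\theta\rangle_\W.
\]
We compare this with its blockwise version
\[
\mathbf T=\sum_j\Big[\log\frac{u_j(\W_{(j)},\bx_{\W_{(j)}})}{u_j(\W_{(j)})}+\mu_{(j)}\langle1,\bx\rangle_{\W_{(j)}}+\tfrac12\mu_{(j)}^2\langle1,1\rangle_{\W_{(j)}}\Big].
\]
By (\ref{kappa}), (\ref{choice}) and the ergodic theorem, $\mathbf T\le(\beta-\eta+o_\rP(1))\ell^d$. Also $|S|+\|\bx_S\|^2\le3(\vol(D)+1)\ell^d$ w.h.p. Below, $O(\cdot)$ hides constants that depend only on $h$, $D$ and $\sigma$, and we take $\delta_b\le1/2$.

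By (\ref{dec}) and $|\theta-\mu_{(j)}|\le\delta$ on $B_j$, the inner product terms of $\log\mathbf L$ and $\mathbf T$ differ by $O(\delta+\delta_b)\ell^d$ w.h.p. For the remaining terms, write
\[
\frac{u(\W,\bx_\W)}{\prod_ju_j(\W_{(j)},\bx_{\W_{(j)}})}=\mathbf R\cdot\frac{\varphi^\circ_\W(\bx_\W)}{\varphi_\W(\bx_\W)}.
\]
Here $\varphi_W$ and $\varphi_W^\circ$ are the centred Gaussian densities with covariances $\Sigma_W$ and $\Sigma_W^\circ$. The factor $\mathbf R$ is the likelihood ratio of $(\W,\bx_\W)$ with respect to the same construction with independent blocks. By (\ref{dec}),
\[
\log\frac{\varphi^\circ_\W(\bx_\W)}{\varphi_\W(\bx_\W)}\le\frac{\delta_b}2|S|+\frac{\delta_b}{2\sigma}\|\bx_S\|^2.
\]
The mean of $\mathbf R$ equals its second moment under independent blocks. By Jensen's inequality, this is at most the second moment of the likelihood ratio of the whole vector $\bx_S$. If $1+a_i$ are the eigenvalues of $(\Sigma_S^\circ)^{-1}\Sigma_S$, then $|a_i|\le\delta_b$, and therefore
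\[
\rE\,\mathbf R\le\prod_i(1-a_i^2)^{-1/2}\le e^{\delta_b^2|S|}.
\]
By Markov's inequality, $\log\mathbf R\le\delta_b^2|S|+\delta\ell^d$ w.h.p.

Altogether $\log\mathbf L\le\mathbf T+O(\delta+\delta_b)\ell^d$ w.h.p. Fix $\delta$ small and $b$ large enough that this error is below $\eta\ell^d/4$ and (\ref{count}) holds. Then $\log\mathbf L\le(\beta-\eta/2)\ell^d$ w.h.p. With $\zeta=\eta/(5\beta)$ this gives
\begin{equation}\label{lr}
\rP_x(\mathbf L>m^{1-2\zeta})\to0.
\end{equation}

\paragraph{Step 3: many locations.}
Split $M_0$ into residue classes modulo $\lceil m^{\zeta/d}\rceil$ in each coordinate. Each class has $J$ points, with $J$ of order $m^{1-\zeta}$. Within a class, the cubes $x+\ell[-c_0,c_0]^d$ are at least $m^{\zeta/d}/2$ apart for large $m$.

Fix a class. Draw $x$ uniformly from it, $\z$ from $\rP_x$, and $\W_x$ as in Step 2. For each other point $x'$ of the class, draw $\W_{x'}$ independently from the translate of $u^\circ$. Let $\W$ be the union of all these sets. Let $\W'$ be the union of independent draws from the translates of $u^\circ$ at all $J$ points.

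The noise correlations between different cubes are $O(m^{-3})$, and there are at most $m^2$ of them. The Kullback--Leibler divergence between the law of the noise on these cubes and the product of its marginals therefore tends to zero. So we may take the cubes to be independent, at a cost of $o(1)$ in total variation.

After this change, the likelihood ratio of $(\W,\z_\W)$ with respect to $(\W',\bx_{\W'})$ is an average of $J$ terms. Under the latter law, these are independent copies of $\mathbf L$ under the reference law. Lemma \ref{avg} with $t=m^{1-2\zeta}$, together with (\ref{lr}), gives $\Delta\to0$ uniformly over the classes. By Lemma \ref{couple} and (\ref{count}), the average over the class of $\rP_x(\ba(\V)>(a^*_\beta+\eps)\ell^d)$ is at most $\alpha+o(1)$. Averaging over the classes proves the first statement.

For the second, take a procedure that is valid under sign symmetry. Given $\z$, draw independent copies $\bx_1,\ldots,\bx_n$ of the noise, with mean $\bar\bx$, and apply the procedure to $\mathbf x_i=\z/\sqrt n+\bx_i-\bar\bx$. If $\z_{M\setminus A}$ has the noise law, the $\mathbf x_{i,M\setminus A}$ are independent copies of it. So we have constructed a valid randomized procedure based on $\z$. Under $\rP_x$ the $\mathbf x_i$ have the law of the subject-level data, so the first statement applies. \qed

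\subsection{Proof of Theorem \ref{shape}}

\paragraph{A single voxel.}
Let $b=1$ and $\mu>0$. Retain the voxel with probability $\exp\{-\mu(\y-t)_+\}$. Direct integration shows that this erasure has cost $\gamma_t$, that the retained value has density $e_t\Phi'$, and that the divergence is $\kappa_t$. In particular $\rE\,e_t(\bx_0)=1$, and $\lambda_t=\max\log e_t>0$.

For any erasure, the variational inequality gives $\kappa\ge\rE[1\{\text{retained}\}\log e_t(\y)]$. Hence $\kappa+\lambda_tc\ge\rE\log e_t(\y)$. Our erasure attains equality, because it erases only where $\log e_t=\lambda_t$. Thus
\begin{equation}\label{one}
f_1(\mu,\lambda)\le\kappa_t+\lambda\gamma_t\quad\text{for all }\lambda,\qquad\text{with equality at }\lambda=\lambda_t.
\end{equation}
As $t\to\infty$, $\kappa_t\to\mu^2/2$. As $t\to-\infty$, $\gamma_t\to1$ and $0\le\kappa_t\le\lambda_t\le-\log\Phi(-t)\to0$. So $\kappa_t$ takes every value in $(0,\mu^2/2)$.

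Let $p$ be the maximum of the spectral density, so that $\Sigma_W\preceq pI$. If $\rho\ge0$, then $p=\tau$. Applying (\ref{ent}) to single voxels, as in the proof of Lemma \ref{limit}, gives
\begin{equation}\label{white}
f(\mu,\lambda)\ge f_1(\mu,p\lambda)/p.
\end{equation}
For white noise $p=1$, and independent erasures give equality.

\paragraph{Part 1.}
We have $b^{-d}\langle1,1\rangle_B\to1/\tau$. Indeed, $b^{2d}/(1^\top\Sigma_B1)\le\langle1,1\rangle_B\le1_B^\top\Sigma^{-1}1_B$, where $\Sigma^{-1}$ is the inverse covariance operator on $\mathbb Z^d$. This operator is convolution with a rapidly decaying kernel that sums to $1/\tau$. Erasing nothing therefore gives $f(\mu,\lambda)\le\mu^2/(2\tau)$, which proves the ``only if'' part.

For fixed $b$ and $\lambda\to\infty$, nearly optimal erasures have $\rP(\W=B)\to1$. By lower semicontinuity of $\KL$, $f_b(\mu,\lambda)\to\mu^2\langle1,1\rangle_B/2$. With (\ref{super}), this shows that $f(\mu,\lambda)$ increases to $\mu^2/(2\tau)$. If $\int_Dh^2>2\tau\beta$, monotone convergence gives a $\lambda$ with $\int_Df>\beta$.

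\paragraph{Part 2.}
Since $f(0,\lambda)=0$ and $f\le\lambda$, we have $a^*_0\le\vol(D\cap\{h\ne0\})$. The function $f_1(\mu,\cdot)$ is concave and vanishes at 0. By (\ref{one}), $\lim_{\lambda\to0}f_1(\mu,\lambda)/\lambda\ge\gamma_t$ for all $t$ if $\mu>0$. So this limit is 1, and by symmetry also for $\mu<0$. Now use (\ref{white}) and bounded convergence.

\paragraph{Part 3.}
Substituting $f\le\min\{\lambda,\mu^2/(2\tau)\}$ in (\ref{envelope}) gives the upper bound. If $\rho\ge0$, then (\ref{white}) and $\tau\beta=\vol(D)\kappa_t$ give
\[
\frac{a^*_\beta}{\vol(D)}\ge\sup_{\lambda>0}\frac{f_1(\mu,\lambda)-\kappa_t}\lambda=\gamma_t,
\]
by (\ref{one}). For white noise this is an equality. \qed

\subsection{Proof of Theorem \ref{old}}

The region $\V$ lies in a deterministic set $S$ of $O(\ell^d)$ voxels. By passing to subsequences, we may assume that $k_M$ tends to infinity or is bounded.

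In the first case we use the shifting argument of Goeman et al.\ (2022). Let $j=\lfloor k_M^{1/d}\rfloor$, and remove every $(j+1)$th hyperplane in each coordinate direction. No remaining cluster has more than $k_M$ voxels. For the best offsets, at most $d|S|/(j+1)=o(\ell^d)$ voxels of $S$ are removed.

In the second case $z\to\infty$. Otherwise, by ergodicity, pure noise would w.h.p.\ produce a cluster larger than $k_M$ along a subsequence. So $\rE|S\cap\mathbf Z|\le|S|\,\Phi(\|h\|_\infty-z)=o(\ell^d)$.

For the Simes test, w.h.p.\ at least $m_1=(1-\alpha)m/2$ voxels have a $p$-value above $\alpha$. Let $W$ consist of these and of the voxels of $S$ with $p$-value above $\alpha|S|/m_1$. If the $i$th smallest $p$-value in $W$ is at most $\alpha$, then $i\le|S|$, so this $p$-value exceeds $\alpha i/|W|$. Hence $W$ is not rejected. As $|S|/m_1\to0$, the number of voxels of $S$ with $p$-value at most $\alpha|S|/m_1$ has mean $o(\ell^d)$. \qed

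\subsection{Proof of Theorem \ref{split}}

For each $i$, condition on the subjects that were not set aside. The windows are then fixed, and the data of the other subjects on $M\setminus A$ are still sign-symmetric. The levels sum to at most $\alpha$, which proves validity.

\paragraph{Part 1.}
Choose a pair $(\nu,h')$ with $\int hh'>0$ and
\[
(1-\nu)\Big(\int hh'\Big)^2>2\tau\int h'^2.
\]
The statistic maximized over $x'$ has variance at most $(\tau\int h'^2+o(1))\log m$, uniformly in $x'$. Its mean is zero unless $\|x'-x\|=O(\ell)$. The maximum over the points with mean zero is thus at most $\{(2\tau\int h'^2)^{1/2}+o_\rP(1)\}\log m$. The value at $x'=x$ is $\{(1-\nu)^{1/2}\int hh'+o_\rP(1)\}\log m$, which is larger. So w.h.p.\ the maximizer is within $O(\ell)$ of $x$, and one of the tested windows contains $A$ and has $O(\ell^d)$ voxels.

Condition on the maximizer. The $z$-scores of the subjects set aside have mean $(\sqrt\nu+o(1))\theta$, and the $o(1)$ does not affect the proofs of Lemmas \ref{cells} and \ref{flip}. For fixed $i$ and $\iota$, the logarithm of the level is $o(\ell^d)$. Apply these lemmas with profile $\sqrt\nu\,h$, the anatomical region $D=\{h\ne0\}$, and $\beta'=0$. As in the proof of Theorem \ref{attain}, w.h.p.\ $\hat\ba(A)\ge(a^*_0-\eps/2)\ell^d$. By Theorem \ref{shape}, $a^*_0=\vol(D)$, so $\hat\ba(A)\ge|A|-\eps\log m$ w.h.p. Finally, (\ref{closed}) gives $\hat\ba(V)\ge\hat\ba(A)-|A\setminus V|$ for every $V$.

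\paragraph{Part 2.}
Under pure noise a positive bound is reported with probability at most $\alpha$. Choose $\zeta>0$ with $\int h^2/(2\tau)<1-2\zeta$, and split $M_0$ into classes as in Step 3 above. It suffices to show that the average of the $\rP_x$ over a class is within $o(1)$ of pure noise in total variation.

Observing the images on all of $\mathbb Z^d$ can only increase this distance. The likelihood ratio of $\rP_x$ is then $\mathbf L_x=\exp(\theta^\top\Sigma^{-1}\z-s^2/2)$, where
\[
s^2=\theta^\top\Sigma^{-1}\theta=\Big(\int h^2/\tau+o(1)\Big)\log m.
\]
Under $\rP_x$, $\log\mathbf L_x$ is normal with mean $s^2/2$ and variance $s^2$, so (\ref{lr}) holds. Under pure noise, the variables $\log\mathbf L_x$ in a class are jointly Gaussian, with covariances $O(m^{-3})$ between distinct locations. They are therefore within $o(1)$ of independent in total variation. By Lemma \ref{avg}, their average likelihood ratio $\bar{\mathbf L}$ tends to 1 in probability. The required distance is $\rE(1-\bar{\mathbf L})_+$, which tends to zero. \qed

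\begin{thebibliography}{99}
\bibitem{} Andreella, A., Hemerik, J., Weeda, W., Finos, L., and Goeman, J. (2020). Permutation-based true discovery proportions for fMRI cluster analysis. arXiv:2012.00368.
\bibitem{} Arias-Castro, E., Donoho, D.~L., and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Transactions on Information Theory}, 51:2402--2425.
\bibitem{} Blanchard, G., Neuvial, P., and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. \emph{Annals of Statistics}, 48:1281--1303.
\bibitem{} Chen, W.-K., Dafnis, N., and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics}, 280:643--689.
\bibitem{} Cox, D.~R. (1975). A note on data-splitting for the evaluation of significance levels. \emph{Biometrika}, 62:441--444.
\bibitem{} Durand, G., Blanchard, G., Neuvial, P., and Roquain, E. (2020). Post hoc false positive control for structured hypotheses. \emph{Scandinavian Journal of Statistics}, 47. arXiv:1807.01470.
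\bibitem{} Enikeeva, F., Munk, A., Pohlmann, M., and Werner, F. (2020). Bump detection in the presence of dependency: Does it ease or does it load? \emph{Bernoulli}, 26. arXiv:1906.08017.
\bibitem{} Friston, K.~J., Worsley, K.~J., Frackowiak, R.~S., Mazziotta, J.~C., and Evans, A.~C. (1994). Assessing the significance of focal activations using their spatial extent. \emph{Human Brain Mapping}, 1:210--220.
\bibitem{} Genovese, C.~R. and Wasserman, L. (2006). Exceedance control of the false discovery proportion. \emph{Journal of the American Statistical Association}, 101:1408--1417.
\bibitem{} Goeman, J.~J., G\'orecki, P., Monajemi, R., Chen, X., Nichols, T.~E., and Weeda, W. (2022). Cluster extent inference revisited: quantification and localization of brain activity. arXiv:2208.04780.
\bibitem{} Goeman, J.~J., Hemerik, J., and Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. \emph{Annals of Statistics}, 49:1218--1238.
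\bibitem{} Goeman, J.~J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statistical Science}, 26:584--597.
\bibitem{} Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Annals of Mathematical Statistics}, 36:369--401.
\bibitem{} Huber, P.~J. (1965). A robust version of the probability ratio test. \emph{Annals of Mathematical Statistics}, 36:1753--1758.
\bibitem{} Managoli, M.~A., Sahasranand, K.~R., and Prabhakaran, V.~M. (2025). Robust hypothesis testing with abstention. arXiv:2501.12938.
\bibitem{} Meinshausen, N. and Rice, J. (2006). Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. \emph{Annals of Statistics}, 34:373--393.
\bibitem{} Perone Pacifico, M., Genovese, C., Verdinelli, I., and Wasserman, L. (2004). False discovery control for random fields. \emph{Journal of the American Statistical Association}, 99:1002--1014.
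\bibitem{} Rosenblatt, J.~D., Finos, L., Weeda, W.~D., Solari, A., and Goeman, J.~J. (2018). All-resolutions inference for brain imaging. \emph{NeuroImage}, 181:786--796.
\bibitem{} Vesely, A., Finos, L., and Goeman, J.~J. (2021). Permutation-based true discovery guarantee by sum tests. arXiv:2102.11759.
\bibitem{} Woo, C.-W., Krishnan, A., and Wager, T.~D. (2014). Cluster-extent based thresholding in fMRI analyses: Pitfalls and recommendations. \emph{NeuroImage}, 91:412--419.
\end{thebibliography}

\end{document}
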